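\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wf}{\mathfrak{f}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{A short proof of the rank $3$ Mathur--Mukhi--Sen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

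\begin{abstract}
Franc and Mason classified the strongly regular vertex operator algebras with three simple modules whose characters solve a monic modular linear differential equation with irreducible monodromy. Their proof uses $p$-adic properties of hypergeometric series, effective results on primes in progressions and extensive machine computation. We give a short proof that uses none of these and can be checked by hand. Galois symmetry restricts the monodromy to two types. A trace identity in weight $2$ fixes the ratio of dual Coxeter number to level on the weight one Lie algebra, and an elementary inequality then confines the conformal weights to two lines. The argument does not need irreducibility, and it removes three of the eleven candidates in the $U$-series.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the Main Theorem}\label{s:intro}

Mathur, Mukhi and Sen \cite{MMS} proposed to sort rational conformal field theories by the differential equation that their characters satisfy. In the setting of vertex operator algebras (VOAs), the first case of this program was settled by Mason, Nagatomo and Sakai \cite{MNS}, and the next one, with three simple modules, by Franc and Mason \cite{FM}. This paper gives a new proof of the theorem of Franc and Mason.

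We begin with notation. A VOA is \emph{strongly regular} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT-type. Let $V$ be such a VOA, of central charge $c$, with exactly three simple modules $M_0=V$, $M_1$, $M_2$. Let $h_0=0$, $h_1$, $h_2$ be their conformal weights, and put
\[
\alpha_j=h_j-\tfrac{c}{24},\qquad A_j=\dim (M_j)_{h_j},\qquad m=\dim V_1 .
\]
For $\tau$ in the upper half-plane $\uhp$ and $q=e^{2\pi\ii\tau}$, the $q$-characters are
\[
f_j(\tau)=\Tr_{M_j}q^{L(0)-c/24}=A_jq^{\alpha_j}(1+O(q)),
\]
and $F=(f_0,f_1,f_2)^T$ is the \emph{character vector}. The Eisenstein series $E_2,E_4,E_6$ have constant term $1$. We write $D$ for the modular derivative, which is $q\frac{d}{dq}-\frac{w}{12}E_2$ in weight $w$. A \emph{monic} modular linear differential equation (MLDE) of order $3$ is an equation
\begin{equation}\label{mlde}
(D^3+aE_4D+bE_6)f=0,\qquad a,b\in\CC,
\end{equation}
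for a function $f$ of weight $0$.

\begin{thm}[Main Theorem]\label{main}
Let $V$ be a strongly regular VOA with exactly three simple modules, and assume that $f_0,f_1,f_2$ form a basis of solutions of a monic MLDE of order $3$. Then either
\begin{enumerate}
\item[(a)] $V$ is isomorphic to $B_{\ell,1}$ for some $\ell\geq2$, to $A_{1,2}$, to $\Vir(c_{3,4})$ or to $\Vir(c_{2,7})$; or
\item[(b)] $V$ lies in the $U$-series, with index $k\in\{0,1,2,3,4,5,6,8\}$.
\end{enumerate}
\end{thm}

In (a), $B_{\ell,1}$ and $A_{1,2}$ are the simple affine VOAs of the indicated type and level, and $\Vir(c)$ is the simple Virasoro VOA. All of them are strongly regular with three simple modules \cite{FZ,Wang,DLM1}, and Table \ref{t:examples} gives their invariants.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
VOA & $c$ & $h_1,\ h_2$\\ \hline
$\Vir(c_{3,4})$ & $\frac12$ & $\frac12,\ \frac1{16}$\\
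$A_{1,2}$ & $\frac32$ & $\frac12,\ \frac3{16}$\\
$B_{\ell,1}$ & $\ell+\frac12$ & $\frac12,\ \frac{2\ell+1}{16}$\\
$\Vir(c_{2,7})$ & $-\frac{68}7$ & $-\frac27,\ -\frac37$\\ \hline
\end{tabular}
\medskip
\caption{The VOAs in part (a) of the Main Theorem.}\label{t:examples}
\end{table}

\begin{rmk}\label{r:U}
The \emph{$U$-series} of \cite{FM} consists of eleven sets of data, indexed by $0\le k\le10$. With $n=47-2k$ they are
\begin{equation}\label{Udata}
\begin{gathered}
c=\tfrac n2,\qquad h_1=\tfrac32,\qquad h_2=\tfrac{n-16}{16},\qquad m=kn,\\
A_1=\tbinom n3+n-n\tbinom{n-24}2,\qquad A_2=2^{(n-25)/2}\,n,
\end{gathered}
\end{equation}
together with the $S$-matrix
\begin{equation}\label{ising}
S=\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\ \sqrt2&-\sqrt2&0\end{pmatrix}.
\end{equation}
These data determine the MLDE and the character vector. To say that $V$ lies in the $U$-series is to say that it has these data, for a suitable ordering of $M_1$ and $M_2$. The existence of such VOAs is a separate question, discussed in \cite[\S9]{FM}, which is not part of the theorem.
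\end{rmk}

\begin{rmk}
Theorem \ref{main} contains Theorem 1 of \cite{FM}, where the monodromy is assumed irreducible and all eleven indices are allowed. That irreducibility can be dropped was announced there without proof. The absence of $k=7,9,10$ agrees with the classifications in \cite{DGM,HM,Ray}, and we do not claim it as new.
\end{rmk}

The proof in \cite{FM} first classifies the possible monodromy groups. It then bounds the conformal weights by finding primes in the denominators of hypergeometric coefficients, which needs an effective prime number theorem for progressions. The remaining candidates are sieved by computer, using a thousand Fourier coefficients and numerical $S$-matrices, and a long case analysis of Lie algebras deals with the infinite family. Later work has taken several directions. Kaidi, Lin and Parra-Martinez \cite{KLP} list the possible exponents modulo $1$ by means of congruence representations. Das, Gowdigere and Santara \cite{DGS} search for solutions with $0<c\le96$, and Das, Gowdigere and Mukhi \cite{DGM} identify the unitary theories among such solutions through cosets. The classifications of H\"ohn and M\"oller \cite{HM} and of Rayhaun \cite{Ray} concern $c\le 24$. We know of no proof of the full theorem other than the original one.

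Our approach is to bring in the Lie algebra $V_1$ at an early stage, and to let it bound the conformal weights. The only Fourier coefficient whose integrality we use is $m$. The steps are as follows.
\begin{enumerate}
\item In Section \ref{s:monodromy} we show that either $c$ and $h_1$ lie in $\frac12+\ZZ$, or $h_1$ and $h_2$ lie in $\frac17\ZZ$ and are not both positive. This is in substance the classification of rank $3$ modular data \cite{RSW}, whose Galois method we follow. The monic equation makes $S$ a reflection, and this allows a quick direct proof.
\item In Section \ref{s:surface} we compute $m$ in terms of $h_1,h_2$, recovering the elliptic surface of \cite{FM}. The fiber $m=0$ is an ellipse with four relevant points. For earlier work on this case see \cite{ANS}.
\item In Section \ref{s:positivity} we show that if $m>0$, then $h_1,h_2>0$ and every simple ideal of $V_1$ has ratio of dual Coxeter number to level equal to $m/c-1$. For holomorphic VOAs of small central charge this identity is due to Schellekens \cite{Sch} and to Dong and Mason \cite{DM1}, and related identities occur in \cite{Tuite}. We observe that the argument of \cite{DM1} carries over to a monic MLDE. A comparison of dimensions then forces $h_1\in\{\frac12,\frac32\}$. This step replaces the number theory and the computations of \cite{FM}.
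\item Sections \ref{s:affine} and \ref{s:U} treat $h_1=\frac12$ and $h_1=\frac32$.
\end{enumerate}
No result of \cite{FM} is used.

\section{Background on VOAs}\label{s:background}

\subsection{Four general theorems}
Put $\Gamma=\SL_2(\ZZ)$. For $\gamma\in\Gamma$ with bottom row $(\gamma_{21},\gamma_{22})$ let $J(\gamma,\tau)=\gamma_{21}\tau+\gamma_{22}$. Given $\rho\colon\Gamma\to\GL_3(\CC)$, a \emph{form of weight $w$ for $\rho$} is a holomorphic map $G\colon\uhp\to\CC^3$ with $G(\gamma\tau)=J(\gamma,\tau)^w\rho(\gamma)G(\tau)$. In that case $DG$ is a form of weight $w+2$. The space $V_1$ is a Lie algebra under $[u,u']=u(0)u'$, with a nondegenerate invariant form given by $u(1)u'=\langle u,u'\rangle\mathbf 1$. We use the following standard results on strongly regular VOAs, stated for three simple modules.

\medskip\noindent
\textbf{(V1) Modular invariance} \cite{Zhu,DLM2}. The numbers $c,h_j$ are rational. There is a representation $\rho$ of $\Gamma$ such that, for each $v$ of weight $w$ in Zhu's square bracket grading, the functions $\Tr_{M_j}o(v)q^{L(0)-c/24}$ are the components of a form of weight $w$ for $\rho$. For $v=\mathbf1$ this form is $F$. For $v=u[-1]u$ with $u\in V_1$ it has weight $2$, and by \cite[Proposition 4.3.5]{Zhu} (cf.\ \cite[(2.9)]{DM1}) its components are
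\begin{equation}\label{zhu}
\Tr_{M_j}u(0)^2q^{L(0)-c/24}-\tfrac1{12}\langle u,u\rangle E_2f_j .
\end{equation}
We write $S=\rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=\diag(t_0,t_1,t_2)$, where $t_j=e^{2\pi\ii\alpha_j}$.

\medskip\noindent
\textbf{(V2) The Verlinde formula} \cite{Huang}. The matrix $S$ is symmetric, no $S_{0j}$ is zero, and for each $i$ the fusion matrix
\[
N_i=S\,\diag(S_{i0}/S_{00},\,S_{i1}/S_{01},\,S_{i2}/S_{02})\,S^{-1}
\]
has nonnegative integer entries.

\medskip\noindent
\textbf{(V3) Galois symmetry} \cite[Theorem II and \S3]{DLN}, extending \cite{CG}. The entries of $S$ and $T$ lie in a cyclotomic field $K$. For each $\sigma\in\Gal(K/\QQ)$ there are a permutation $\hat\sigma$ of $\{0,1,2\}$ and signs $\epsilon_\sigma(i)$ with
\[
\sigma(S_{ij})=\epsilon_\sigma(i)S_{\hat\sigma(i)j},\qquad \sigma^2(t_i)=t_{\hat\sigma(i)} .
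\]
The permutations $\hat\sigma$ form a group, which we call $H$.

\medskip\noindent
\textbf{(V4) Integrability} \cite{DM2}. Let $\g\subseteq V_1$ be a simple Lie subalgebra, and let $(\ ,\ )$ be its invariant form for which long roots have square length $2$. Then $\langle\ ,\ \rangle=k_\g(\ ,\ )$ on $\g$ for a positive integer $k_\g$, the \emph{level}, and $\g$ generates the simple affine VOA of level $k_\g$.

\subsection{The monic equation}
The indicial polynomial of \eqref{mlde} at $q=0$ is
\begin{equation}\label{indicial}
P(X)=X^3-\tfrac12X^2+(a+\tfrac1{18})X+b .
\end{equation}
Let $\Phi$ be the matrix with columns $F$, $DF$, $D^2F$. It satisfies
\begin{equation}\label{Phi}
\Phi(\gamma\tau)=\rho(\gamma)\,\Phi(\tau)\diag(1,J^2,J^4),\qquad J=J(\gamma,\tau).
\end{equation}
The next lemma is a version of results in \cite{Mason,MM}.

\begin{lem}\label{l:free}
Let $V$ be strongly regular with three simple modules. Suppose that the $\alpha_j$ are distinct and have sum $\frac12$.
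\begin{enumerate}
\item[(a)] Let $G=(g_0,g_1,g_2)^T$ be a form of weight $w$ for $\rho$ with $g_j=O(q^{\alpha_j})$. If $w=0$ then $G\in\CC F$, and if $w=2$ then $G\in\CC\,DF$.
\item[(b)] The $f_j$ satisfy a monic MLDE \eqref{mlde} that depends only on the $\alpha_j$.
\end{enumerate}
\end{lem}
\begin{proof}
At $q=0$ the matrix $\diag(q^{-\alpha_j})\Phi$ has rows $A_j(1,\alpha_j,\alpha_j^2-\frac16\alpha_j)$, so it is invertible there. Hence $\det\Phi$ has order exactly $\frac12$ in $q$. Characters of $\Gamma$ have order dividing $12$, so by \eqref{Phi} the function $(\det\Phi)^{12}$ is a modular form of weight $72$ and order $6$. It is therefore a nonzero multiple of $\Delta^6$, and $\Phi$ is invertible throughout $\uhp$.

Consequently, for $G$ as in (a) and any $w$, the entries of $\Phi^{-1}G$ are holomorphic on $\uhp$ and bounded at the cusp. By \eqref{Phi} they are modular forms on $\Gamma$ of weights $w$, $w-2$ and $w-4$. There are no nonzero forms of weight $2$ or of negative weight, and (a) follows. Taking $G=D^3F$ and $w=6$ gives an equation \eqref{mlde}. The $\alpha_j$ are the roots of \eqref{indicial}, so they determine $a$ and $b$.
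\end{proof}

\section{The two types of monodromy}\label{s:monodromy}

For the rest of the paper $V$ satisfies the hypotheses of Theorem \ref{main}.

\begin{lem}\label{l:S}
\begin{enumerate}
\item[(a)] $S$ is real, $S^2=I$, and each $S_{ij}/S_{0j}$ is an algebraic integer.
\item[(b)] $\Tr S=1$, $\Tr ST=0$ and $t_0t_1t_2=-1$.
\item[(c)] If $h_1,h_2>0$, then $S_{0i}\geq S_{00}>0$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The $f_j$ are linearly independent and have weight $0$, so $S^2=\rho(-I)=I$. By (V2) each $N_i$ is then a symmetric integer matrix, and its eigenvalues $S_{ij}/S_{0j}$ are real algebraic integers. Since
\begin{equation}\label{codeg}
S_{0j}^{-2}=\sum_i(S_{ij}/S_{0j})^2>0,
\end{equation}
the $S_{0j}$ are real too.

(b) Equation \eqref{mlde} has no singular point in $\uhp$, so its Wronskian $\det\Phi$ has no zero there. If $\gamma$ fixes $\tau$, then \eqref{Phi} shows that $\rho(\gamma)$ is conjugate to $\diag(1,J^{-2},J^{-4})$. Taking $\tau=\ii$ and $\tau=e^{2\pi\ii/3}$, we find that $S$ has eigenvalues $1,-1,1$ and that $ST$ has the three cube roots of unity as eigenvalues.

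(c) Let $s\to0^+$ in $f_i(\ii s)=\sum_jS_{ij}f_j(\ii/s)$. As $h_1,h_2>0$, the positive quantity $f_i(\ii s)/f_0(\ii/s)$ tends to $S_{i0}$. Hence $S_{i0}>0$. Put $d_i=S_{i0}/S_{00}$. By (V2) we have $d_i^2=\sum_j(N_i)_{ij}d_j\ge(N_i)_{i0}=\sum_jS_{ij}^2=1$.
\end{proof}

\begin{prop}\label{p:monodromy}
The $t_j$ are distinct, $c\notin\ZZ$, and after exchanging $M_1$ and $M_2$ if necessary one of the following holds.
\begin{enumerate}
\item[(A)] Both $c$ and $h_1$ lie in $\frac12+\ZZ$. If moreover $h_1,h_2>0$, then $S$ is the matrix \eqref{ising}.
\item[(B)] Both $h_1$ and $h_2$ lie in $\frac17\ZZ$, and they are not both positive.
\end{enumerate}
\end{prop}
\begin{proof}
As $S$ is symmetric, (V3) also gives $\sigma(S_{ij})=\epsilon_\sigma(j)S_{i\hat\sigma(j)}$. Therefore
\begin{equation}\label{abs}
\abs{S_{\hat\sigma(i)j}}=\abs{S_{i\hat\sigma(j)}} .
\end{equation}
Moreover, if $H$ fixes $j$, then the algebraic integers $S_{ij}/S_{0j}$ are rational and so lie in $\ZZ$.

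\smallskip
\emph{Case 1: $H$ is intransitive.} We claim that some column of $S$, say column $j$, is proportional to a vector with an integer $r$ in position $j$ and $\pm1$ in the other two positions.

If $H$ fixes $0$, the $d_i=S_{i0}/S_{00}$ are nonzero integers, say with $d_1^2\le d_2^2$. By \eqref{codeg} the rational number $(1+d_1^2+d_2^2)/d_2^2=S_{02}^{-2}$ is an algebraic integer, so $d_2^2$ divides $1+d_1^2$. This forces $d_1^2=d_2^2=1$, and the claim holds with $j=0$ and $r=1$. If $H$ moves $0$, we may assume that $H$ is generated by the transposition $(0\,1)$. Then \eqref{abs} gives $S_{12}=\pm S_{02}$, and the claim holds with $j=2$ and $r=S_{22}/S_{02}$.

Let $i,l$ be the two indices other than $j$. By Lemma \ref{l:S}, $S$ is a reflection $I-2vv^T$ with $v$ a real unit vector. From $S_{ij}^2=S_{lj}^2\neq0$ we get $v_i^2=v_l^2$, so that $S_{ii}=S_{ll}=\frac12(1-S_{jj})$. The equation $\Tr ST=0$ now reads
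\begin{equation}\label{triangle}
(1-S_{jj})(t_i+t_l)=-2S_{jj}t_j .
\end{equation}
Suppose that $r\neq0$. Then $S_{jj}=\pm r/\sqrt{r^2+2}$ is Galois conjugate to $-S_{jj}$, and $\abs{S_{jj}}\geq1/\sqrt3$. Apply to \eqref{triangle} an automorphism that sends $S_{jj}$ to $\abs{S_{jj}}$, and take absolute values. We get $\abs{S_{jj}}\le1-\abs{S_{jj}}$, a contradiction.

So $r=0$. Hence $j=2$, $S_{22}=0$, $S_{00}=S_{11}=\frac12$, and $t_1=-t_0$ by \eqref{triangle}. Thus $h_1\in\frac12+\ZZ$, and $t_2=t_0^{-2}$ by Lemma \ref{l:S}(b). A root of unity is fixed by every $\sigma^2$ exactly when its order divides $24$. By (V3) this holds for $t_2$ and fails for $t_0$. Therefore $t_2^{24}=1$ and $t_0^{24}=-1$, which shows that the $t_j$ are distinct and that $c\in\frac12+\ZZ$. If $h_1,h_2>0$, then $S_{01},S_{02}>0$ by Lemma \ref{l:S}(c), and the orthogonality of $S$ gives \eqref{ising}. So (A) holds.

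\smallskip
\emph{Case 2: $H$ is transitive.} Some $\sigma^2$ permutes the $t_j$ cyclically. They are not all equal, because $\Tr ST=0\neq\Tr S$, so they are distinct. Let $N$ be the order of $t_0$. By (V3), $\{t_0,t_1,t_2\}$ is the orbit of $t_0$ under the squares in $(\ZZ/N\ZZ)^\times$. There are thus exactly three squares, which means that $N=9N'$ with $N'\mid8$, or $N=7N'$ with $N'\mid24$. In the first case all squares are $1$ modulo $N/3$, so the $t_j/t_0$ are the three cube roots of unity and $t_0^3=t_0t_1t_2=-1$. This is impossible since $9\mid N$. In the second case all squares are $1$ modulo $N/7$, so $h_1,h_2\in\frac17\ZZ$. Also $c\notin\ZZ$, since $7\mid N$.

Suppose finally that $h_1,h_2>0$. Applied to a $3$-cycle, \eqref{abs} gives $\abs{S_{11}}=\abs{S_{02}}$ and $\abs{S_{22}}=\abs{S_{01}}$. By Lemma \ref{l:S},
\[
S_{00}+S_{11}+S_{22}=1=S_{00}^2+S_{11}^2+S_{22}^2,\qquad \abs{S_{11}},\ \abs{S_{22}}\geq S_{00}>0 .
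\]
If $S_{11}<0$, the first equality gives $S_{22}\geq1$, which violates the second. So $S_{11}>0$, and likewise $S_{22}>0$. But three positive numbers with sum $1$ have sum of squares less than $1$. So (B) holds.
\end{proof}

\begin{cor}\label{c:char}
The $\alpha_j$ are distinct and have sum $\frac12$. Any strongly regular VOA with three simple modules and with the same central charge and conformal weights as $V$ has the same $q$-character as $V$.
\end{cor}
\begin{proof}
The $\alpha_j$ are roots of \eqref{indicial} and are distinct modulo $\ZZ$, which gives the first statement. By Lemma \ref{l:free}(b) the two $q$-characters solve the same MLDE. It has only one solution $q^{\alpha_0}(1+O(q))$ in $q^{\alpha_0}\CC[[q]]$, because $P(\alpha_0+n)\neq0$ for all integers $n\geq1$.
\end{proof}

\section{The elliptic surface and its fiber $m=0$}\label{s:surface}

Put $x=h_1-1$ and $y=h_2-1$. Since $\alpha_0+\alpha_1+\alpha_2=\frac12$, we have
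\[
c=8(x+y)+12 .
\]
Neither $x$ nor $y$ is an integer. In case (A), both $2x$ and $16y$ are odd integers.

\begin{lem}\label{l:surface}
We have
\begin{equation}\label{surface}
mxy=c\,(2-8x^2-8y^2+15xy).
\end{equation}
\end{lem}
\begin{proof}
With $\theta=q\frac d{dq}$, the operator in \eqref{mlde} is
\begin{multline*}
\theta^3-\tfrac12E_2\theta^2+\bigl(\tfrac1{18}E_2^2-\tfrac16\theta(E_2)+aE_4\bigr)\theta+bE_6\\
=P(\theta)+q\bigl(12\theta^2+(\tfrac43+240a)\theta-504b\bigr)+O(q^2).
\end{multline*}
Write $\alpha=\alpha_0$ and $p=\alpha_1\alpha_2$. Then $a+\frac1{18}=\alpha(\frac12-\alpha)+p$, $b=-\alpha p$ and $P(\alpha+1)=xy$. Apply the operator to $f_0=q^\alpha(1+mq+\cdots)$. The coefficient of $q^{\alpha+1}$ gives
\[
mxy=\tfrac c2\,(-20\alpha^2+11\alpha-1+62p).
\]
On substituting $p=(\alpha+x+1)(\alpha+y+1)$ and $\alpha=-\frac16(2x+2y+3)$, the bracket becomes $4-16(x+y)^2+62xy$.
\end{proof}

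\begin{prop}\label{p:zero}
If $m=0$, then $V\cong\Vir(c_{3,4})$, or $V\cong\Vir(c_{2,7})$, or else case \textup{(A)} holds with $(c,h_1,h_2)=(\frac{47}2,\frac32,\frac{31}{16})$.
\end{prop}
\begin{proof}
Since $c\neq0$, equation \eqref{surface} becomes $(x+y)^2+31(x-y)^2=8$.

In case (A), $X=16(x+y)$ and $Y=16(x-y)$ are odd integers with $X^2=2048-31Y^2$. For $\abs Y=1,3,5,7$ the right side is $2017$, $1769$, $1273$, $529$, and after that it is negative. Only $529=23^2$ is a square, so $(h_1,h_2)$ is $(\frac12,\frac1{16})$ or $(\frac32,\frac{31}{16})$.

In case (B), $X=7(x+y)$ and $Y=7(x-y)$ are integers with $X^2=392-31Y^2$. For $\abs Y=0,1,2,3$ the right side is $392$, $361$, $268$, $113$, and after that it is negative. Only $361=19^2$ is a square, so $\{h_1,h_2\}$ is $\{-\frac27,-\frac37\}$ or $\{\frac{16}7,\frac{17}7\}$. The second pair is positive, which (B) forbids.

For the pairs $\{\frac12,\frac1{16}\}$ and $\{-\frac27,-\frac37\}$, Table \ref{t:examples} and Corollary \ref{c:char} show that $V$ has the $q$-character of $\Vir(c)$, with $c=c_{3,4}$ and $c=c_{2,7}$ respectively. The subVOA generated by the conformal vector maps onto $\Vir(c)$. Comparing graded dimensions gives $V\cong\Vir(c)$.
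\end{proof}

\section{Restrictions from the Lie algebra $V_1$}\label{s:positivity}

In this section and the next we assume that $m>0$, and we put
\[
\kappa=\frac mc-1 .
\]

\subsection{The trace identity}

\begin{prop}\label{p:trace}
The Lie algebra $V_1$ is semisimple, and each simple ideal $\g$ has dual Coxeter number $h^\vee=k_\g\kappa$. The numbers $\kappa$, $c$, $h_1$, $h_2$ are positive. In particular case \textup{(A)} holds.
\end{prop}
\begin{proof}
Let $u\in V_1$. By Lemma \ref{l:free}(a), the form with components \eqref{zhu} equals $\lambda DF$ for a scalar $\lambda$. Since $u(0)\mathbf1=0$, the leading term for $j=0$ gives $\lambda\alpha_0=-\frac1{12}\langle u,u\rangle$. Hence
\[
\Tr_{M_j}u(0)^2q^{L(0)-c/24}=\langle u,u\rangle\bigl(\tfrac2cDf_j+\tfrac1{12}E_2f_j\bigr).
\]
The second coefficient for $j=0$ and the leading coefficients for $j=1,2$ give
\begin{equation}\label{traces}
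\Tr_{V_1}(\ad u)^2=2\kappa\langle u,u\rangle,\qquad
\Tr_{(M_j)_{h_j}}u(0)^2=\frac{2h_jA_j}{c}\langle u,u\rangle .
\end{equation}
We have $\kappa\neq0$ because $c\notin\ZZ$. So the Killing form of $V_1$ is nondegenerate, and $V_1$ is semisimple. On a simple ideal $\g$ the Killing form is $2h^\vee(\ ,\ )$, so (V4) gives $h^\vee=k_\g\kappa$. Thus $\kappa>0$ and $c=m/(\kappa+1)>0$.

Now take $u$ to be a coroot of $\g$. Then $\langle u,u\rangle>0$, and $u(0)$ has integer eigenvalues on the finite-dimensional $\g$-module $(M_j)_{h_j}$. By \eqref{traces} we get $h_j\geq0$. Finally $h_1,h_2\neq0$, because the $t_j$ are distinct.
\end{proof}

In terms of $\kappa$, equation \eqref{surface} says that
\begin{equation}\label{kappa}
\kappa xy=2-8x^2-8y^2+14xy .
\end{equation}
Using $c=8(x+y)+12$, this can be rewritten as
\begin{equation}\label{factor}
(2c-2-\kappa)\,xy=\tfrac12(c-16)(2x+1)(2y+1).
\end{equation}
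In case (A) we have $c\neq16$ and $y\neq-\frac12$. Therefore
\begin{equation}\label{iff}
\kappa=2c-2\quad\Longleftrightarrow\quad h_1=\tfrac12 .
\end{equation}

\subsection{Bounding the conformal weights}
Table \ref{t:lie} gives the dimension of each simple Lie algebra in terms of its dual Coxeter number.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{c|cccccccc}
$\g$&$A_\ell$&$C_\ell\ (\ell\ge2)$&$\mathfrak{so}_N\ (N\geq7)$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
$h=h^\vee$&$\ell+1$&$\ell+1$&$N-2$&$4$&$9$&$12$&$18$&$30$\\
$\dim\g$&$h^2-1$&$(h-1)(2h-1)$&$\frac12(h+1)(h+2)$&$14$&$52$&$78$&$133$&$248$
\end{tabular}
\medskip
\caption{Dual Coxeter numbers and dimensions.}\label{t:lie}
\end{table}

\begin{lem}\label{l:lie}
If $\kappa>c+1$, then $V_1\cong\mathfrak{so}_{2c}$ with level $1$, and $h_1=\frac12$.
\end{lem}
\begin{proof}
Let $\g$ be a simple ideal of $V_1$. Then
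\[
\dim\g\le m=c(\kappa+1)<\kappa^2-1=(h^\vee/k_\g)^2-1 .
\]
This rules out types $A$ and $C$. Every algebra in Table \ref{t:lie} has dimension greater than $(h^\vee/2)^2$, so $k_\g=1$ and $\kappa=h^\vee$ is an integer. It is odd, because $c(\kappa+1)\in\ZZ$ and $2c$ is odd. So $\g$ is $\mathfrak{so}_{\kappa+2}$ or $F_4$. In either case $\dim\g>\kappa^2/2>m/2$. As this applies to every simple ideal, $V_1=\g$. For $F_4$ we would have $c=52/10\notin\frac12+\ZZ$. Hence $V_1\cong\mathfrak{so}_{\kappa+2}$ and $c=m/(\kappa+1)=\frac12(\kappa+2)$. Now apply \eqref{iff}.
\end{proof}

\begin{prop}\label{p:bound}
Either $h_1=\frac12$, or $h_1=\frac32$ and $c=\frac{47}2-k$ with $k\in\{1,2,3,4,5,6,8\}$.
\end{prop}
\begin{proof}
Suppose that $h_1\neq\frac12$. Then $x$ is one of $\frac12,\frac32,\frac52,\ldots$, and $\kappa\le c+1$ by Lemma \ref{l:lie}.

Assume first that $x\geq\frac32$. Completing the square in \eqref{kappa} gives
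\[
\kappa xy=2-\tfrac{15}8x^2-8\bigl(y-\tfrac78x\bigr)^2<0,
\]
so $y<0$. Since $h_2>0$ and $16y\in\ZZ$, we have $-1<y\le-\frac1{16}$. Therefore $c\le8x+\frac{23}2$, while
\[
\kappa=14+\frac{8x^2+8y^2-2}{x\abs y}>14+8x-\frac2x\geq8x+\frac{38}3 .
\]
Thus $\kappa-c>\frac76$, a contradiction.

So $x=\frac12$, and \eqref{kappa} gives $\kappa=14-16y=46-2c$. The inequalities $0<\kappa\le c+1$ now say that $15\le c<23$. Hence $c=\frac{47}2-k$ with $1\le k\le8$. If $k=7$, then $\kappa=13$ and $m=231$. The only simple Lie algebras of dimension at most $231$ with $13\mid h^\vee$ are $\mathfrak{so}_{15}$ and $A_{12}$, of dimensions $105$ and $168$. Since $231$ is not a sum of copies of these numbers, $k\neq7$.
\end{proof}

\section{Solutions with $h_1=1/2$}\label{s:affine}

\begin{prop}\label{p:affine}
If $m>0$ and $h_1=\frac12$, then $V\cong A_{1,2}$ or $V\cong B_{\ell,1}$ with $\ell\geq2$.
\end{prop}
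\begin{proof}
By \eqref{iff} we have $2c-2=\kappa>0$. So $c=\ell+\frac12$ for an integer $\ell\geq1$, and
\[
h_2=\tfrac{2\ell+1}{16},\qquad \kappa=2\ell-1,\qquad m=\ell(2\ell+1).
\]
If $\ell\geq3$, then $\kappa>c+1$, and $V_1\cong B_\ell$ with level $1$ by Lemma \ref{l:lie}. If $\ell=1$ or $2$, then $V_1$ is semisimple of dimension $3$ or $10$. It is therefore $A_1$ or $B_2$, and its level $h^\vee/\kappa$ is $2$ or $1$ respectively.

By (V4), $V_1$ generates a graded subalgebra $W$ isomorphic to $A_{1,2}$ or $B_{\ell,1}$. By Table \ref{t:examples} and Corollary \ref{c:char}, $W$ and $V$ have the same graded dimension, so $W=V$. The conformal vectors agree as well. Indeed their nonnegative modes agree on the generating space $V_1$, so their difference is a central vector of weight $2$, and hence is zero.
\end{proof}

\section{The $U$-series}\label{s:U}

After Propositions \ref{p:zero}, \ref{p:bound} and \ref{p:affine}, it remains to consider case (A) with
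\[
c=\tfrac n2,\qquad h_1=\tfrac32,\qquad h_2=\tfrac{n-16}{16},\qquad n=47-2k,\qquad k\in\{0,1,\ldots,6,8\}.
\]
Both weights are positive, so $S$ is the matrix \eqref{ising} by Proposition \ref{p:monodromy}. We must still find $m$, $A_1$ and $A_2$. As in H\"ohn's thesis \cite{Hoehn}, we express the characters through free fermion characters, that is, through the Weber functions
\begin{gather*}
\wf=q^{-1/48}\prod_{r\geq1}(1+q^{r-1/2}),\qquad
\wf_1=q^{-1/48}\prod_{r\geq1}(1-q^{r-1/2}),\\
\wf_2=\sqrt2\,q^{1/24}\prod_{r\geq1}(1+q^r).
\end{gather*}
The substitution $\tau\mapsto-1/\tau$ fixes $\wf$ and exchanges $\wf_1$ with $\wf_2$ \cite[\S12]{Cox}.

\begin{prop}\label{p:U}
In the situation just described,
\begin{equation}\label{weber}
f_0+f_1=\wf^{\,n}-n\wf^{\,n-24},\qquad f_0-f_1=\wf_1^{\,n}+n\wf_1^{\,n-24},\qquad \sqrt2f_2=\wf_2^{\,n}+n\wf_2^{\,n-24},
\end{equation}
and $V$ has the data \eqref{Udata}.
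\end{prop}
\begin{proof}
Define $G=(g_0,g_1,g_2)^T$ by \eqref{weber}, with $g_j$ in place of $f_j$. Then $G(-1/\tau)=SG(\tau)$. Put $z=q^{1/2}$ and $R(z)=\prod_{r\ge1}(1+z^{2r-1})$. We have $g_0\pm g_1=q^{-n/48}Q(\pm z)$, where
\[
Q(z)=R(z)^n-nzR(z)^{n-24}=1+\tfrac{n(47-n)}2z^2+\Bigl(\tbinom n3+n-n\tbinom{n-24}2\Bigr)z^3+\cdots .
\]
Also $g_2=q^{(n-24)/24}\bigl(2^{(n-25)/2}n+O(q)\bigr)$, and $\alpha_2=\frac{n-24}{24}$. Since $Q$ has no linear term, $g_j\in q^{\alpha_j}\CC[[q]]$ for each $j$. In particular $G(\tau+1)=TG(\tau)$, so $G$ is a form of weight $0$ for $\rho$. Lemma \ref{l:free}(a) shows that $G$ is a multiple of $F$, and the leading term of $g_0$ shows that $G=F$. The values of $m$, $A_1$ and $A_2$ can now be read off from the expansions above.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
For $n=25$, formula \eqref{weber} still defines a vector with integral coefficients and $S$-matrix \eqref{ising}. It has $c=\frac{25}2$, $m=275$, $A_1=2325$ and $A_2=25$. This case is not in the $U$-series, yet neither integrality nor the Verlinde formula excludes it. In the proof above it is excluded by Lemma \ref{l:lie}, since it has $\kappa=21>c+1$.
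\end{rmk}

\begin{thebibliography}{99}

\bibitem{ANS} Y. Arike, K. Nagatomo and Y. Sakai, \emph{Characterization of the simple Virasoro vertex operator algebras with 2 and 3-dimensional space of characters}, Contemp. Math. \textbf{695} (2017), 175--204.

\bibitem{CG} A. Coste and T. Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B \textbf{323} (1994), 316--321.

\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{DGM} A. Das, C. N. Gowdigere and S. Mukhi, \emph{Meromorphic cosets and the classification of three-character CFT}, arXiv:2212.03136.

\bibitem{DGS} A. Das, C. N. Gowdigere and J. Santara, \emph{Classifying three-character RCFTs with Wronskian index equalling 0 or 2}, JHEP \textbf{11} (2021), 195.

\bibitem{DLM1} C. Dong, H. Li and G. Mason, \emph{Regularity of rational vertex operator algebras}, Adv. Math. \textbf{132} (1997), 148--166.

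\bibitem{DLM2} C. Dong, H. Li and G. Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.

\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166; arXiv:1201.6644.

\bibitem{DM1} C. Dong and G. Mason, \emph{Holomorphic vertex operator algebras of small central charge}, Pacific J. Math. \textbf{213} (2004), 253--266; arXiv:math/0203005.

\bibitem{DM2} C. Dong and G. Mason, \emph{Integrability of $C_2$-cofinite vertex operator algebras}, Int. Math. Res. Not. (2006), Art. ID 80468; arXiv:math/0601569.

\bibitem{FM} C. Franc and G. Mason, \emph{Classification of some vertex operator algebras of rank 3}, Algebra Number Theory \textbf{14} (2020), no. 6; arXiv:1905.07500.

\bibitem{FZ} I. Frenkel and Y. Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. \textbf{66} (1992), 123--168.

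\bibitem{Hoehn} G. H\"ohn, \emph{Selbstduale Vertexoperatorsuperalgebren und das Babymonster}, Bonner Math. Schriften \textbf{286}, 1996.

\bibitem{HM} G. H\"ohn and S. M\"oller, \emph{Classification of self-dual vertex operator superalgebras of central charge at most 24}, arXiv:2303.17190.

\bibitem{Huang} Y.-Z. Huang, \emph{Vertex operator algebras and the Verlinde conjecture}, Commun. Contemp. Math. \textbf{10} (2008), 103--154.

\bibitem{KLP} J. Kaidi, Y.-H. Lin and J. Parra-Martinez, \emph{Holomorphic modular bootstrap revisited}, JHEP \textbf{12} (2021), 151.

\bibitem{MM} C. Marks and G. Mason, \emph{Structure of the module of vector-valued modular forms}, J. London Math. Soc. \textbf{82} (2010), 32--48.

\bibitem{Mason} G. Mason, \emph{Vector-valued modular forms and linear differential operators}, Int. J. Number Theory \textbf{3} (2007), 377--390.

\bibitem{MNS} G. Mason, K. Nagatomo and Y. Sakai, \emph{Vertex operator algebras with two simple modules -- the Mathur--Mukhi--Sen theorem revisited}, arXiv:1803.11281.

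\bibitem{MMS} S. D. Mathur, S. Mukhi and A. Sen, \emph{On the classification of rational conformal field theories}, Phys. Lett. B \textbf{213} (1988), 303--308.

\bibitem{Ray} B. C. Rayhaun, \emph{Bosonic rational conformal field theories in small genera, chiral fermionization, and symmetry/subalgebra duality}, J. Math. Phys. \textbf{65} (2024).

\bibitem{RSW} E. Rowell, R. Stong and Z. Wang, \emph{On classification of modular tensor categories}, Comm. Math. Phys. \textbf{292} (2009), 343--389.

\bibitem{Sch} A. N. Schellekens, \emph{Meromorphic $c=24$ conformal field theories}, Comm. Math. Phys. \textbf{153} (1993), 159--185.

\bibitem{Tuite} M. P. Tuite, \emph{Exceptional vertex operator algebras and the Virasoro algebra}, Contemp. Math. \textbf{497} (2009), 213--225.

\bibitem{Wang} W. Wang, \emph{Rationality of Virasoro vertex operator algebras}, Int. Math. Res. Not. (1993), no. 7, 197--211.

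\bibitem{Zhu} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
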